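# Tight Bounds for Symmetric Circuits Computing the Walsh–Hadamard Transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** A long-standing problem in algebraic complexity is to determine how many operations a linear circuit needs for a Fourier transform when neither its depth nor its coefficients are restricted. We solve this problem for symmetric circuits on the hypercube $\{0,1\}^n$, that is, for circuits that are invariant under permutations of the $n$ coordinates.

Let $N=2^n$. In characteristic zero, the smallest symmetric circuits for the Walsh–Hadamard transform have $\Theta(N\log^{3/2}N)$ wires. In characteristic $p$, the answer is $N^{1+o(1)}\max_j\binom{\lfloor n/2\rfloor}{p^j}$. This always exceeds $N$ by a polynomial factor, and it is $N^{3/2+o(1)}$ for infinitely many $n$. The bounds hold for the Kronecker powers of every invertible non-monomial $2\times 2$ matrix, including the zeta transform of the subset lattice. Consequently, the fast transform with its $O(N\log N)$ wires cannot be made symmetric over any field. This remains true if the circuit only has to respect a subgroup of index polynomial in $N$.

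## 1 Introduction

A *linear circuit* computes a matrix-vector product with gates that form linear combinations. Its size is the number of wires. Two much-studied matrices in this model are the *Walsh–Hadamard transform* and the *zeta transform*,
$$\begin{pmatrix}1&1\\1&-1\end{pmatrix}^{\otimes n}\qquad\text{and}\qquad\begin{pmatrix}1&0\\1&1\end{pmatrix}^{\otimes n}.$$
Their rows and columns are indexed by the $N=2^n$ points of the hypercube. Yates's algorithm [21] computes any such Kronecker power with $O(N\log N)$ wires.

The search for lower bounds goes back to Morgenstern [14] and Valiant [20]. Bounds of order $N\log N$ are known for bounded coefficients [14] and, for the zeta transform, for circuits without cancellation [4, 13]. They depend on these restrictions: the discrete Fourier transform has recently been computed with $o(N\log N)$ operations [15]. The best lower bound for unrestricted Fourier circuits that we know of has order $N\sqrt{\log N}$. It dates from November 2026, and we quote it from [22].

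In this article we leave depth, coefficients and cancellation free, and require *symmetry* instead. A Kronecker power commutes with all permutations of the $n$ coordinates, whereas Yates's algorithm treats the coordinates in a fixed order. A circuit is symmetric if every permutation of the coordinates extends to an automorphism of the circuit. Dawar and Wilsenach [6] used this kind of restriction to prove exponential lower bounds for the permanent. We ask for the symmetric complexity of the Fourier transform. We have not found this case of the problem treated in the literature. The usual support theorems do not apply to it, because they concern orbits of size $2^{o(n)}$, and here the input gates already form orbits of size close to $2^n$.

**Results.** Fix a field $\mathbb F$ and an invertible matrix $A\in\mathbb F^{2\times2}$ that is not monomial, i.e. has at most one zero entry. For all other $2\times2$ matrices, $A^{\otimes n}$ has obvious symmetric circuits of size $O(N)$. Our first main result settles characteristic zero.

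**Theorem 1.** *If $\mathbb F$ has characteristic zero, then the minimum size of a $\mathrm{Sym}_n$-symmetric linear circuit for $A^{\otimes n}$ is $\Theta(N\log^{3/2}N)$.*

The second main result settles positive characteristic. Here, the answer depends on the position of $n$ between the powers of $p$.

**Theorem 2.** *If $\mathbb F$ has characteristic $p>0$, then the minimum size of a $\mathrm{Sym}_n$-symmetric linear circuit for $A^{\otimes n}$ is*
$$N^{1+o(1)}\cdot E_p(n),\qquad\text{where }\ E_p(n):=\max_{j\ge0}\binom{\lfloor n/2\rfloor}{p^j}.$$

For $n=4p^j$ this is $N^{3/2+o(1)}$. For every $n\ge4$, the ratio of some power of $p$ to $\lfloor n/2\rfloor$ lies between $\frac1{p+1}$ and $\frac p{p+1}$. Hence
$$E_p(n)\ge N^{\frac12\eta(1/(p+1))-o(1)},\tag{1}$$
where $\eta$ is the binary entropy function. For example, symmetric XOR-circuits for the zeta transform need at least $N^{1.459}$ wires for all large $n$. With OR-gates, the Hasse diagram of the subset lattice is a symmetric circuit of size $O(N\log N)$ for the same matrix. So under symmetry, XOR-circuits can be polynomially larger than OR-circuits; see [9] for the comparison of these models.

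The upper bounds in both theorems hold for *every* matrix that commutes with $\mathrm{Sym}_n$. The lower bounds need much less than full symmetry.

**Theorem 3.** *Let $G\le\mathrm{Sym}_n$, and let $S$ be the size of a $G$-symmetric linear circuit for $A^{\otimes n}$.*

1. *If $G$ contains the alternating group on $m$ of the coordinates, and $m$ is large enough, then $S=\Omega(Nm^{3/2})$ in characteristic zero, and $S\ge N\cdot2^{\Omega(m)}$ in characteristic $p$.*
2. *If $[\mathrm{Sym}_n:G]\le N^k$ for a constant $k$, then $S=\Omega(N\log^{3/2}N)$ in characteristic zero, and $S\ge N^{1+\Omega(1)}$ in characteristic $p$.*
3. *If $[\mathrm{Sym}_n:G]\le n^{\varepsilon n}$ for a constant $\varepsilon<1/3$, then $S=\omega(N\log N)$.*

Our theorems give no lower bound for circuits without symmetry. Conversely, Theorems 1 and 2 cannot follow from such a bound, since they exceed the cost of Yates's algorithm.

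Both lower bounds assign a partition of the coordinates to every gate, and study the wires along which this partition changes. In characteristic zero, almost all information has to pass through gates whose partitions have two nearly equal parts. There are $\Theta(\sqrt n)$ relevant sizes for the larger part. A constant fraction of the information must cross each of them, and symmetry makes every crossing cost a factor of $n$. In characteristic $p$, paths that are moved by a $p$-group cancel. The remaining paths have to move $p^j$ coordinates along a single wire, and such a wire has an exponentially larger orbit.

**Related work.** Supporting partitions of gates were introduced by Anderson and Dawar [2]. Lower bounds for symmetric algebraic circuits have since been obtained for the permanent [6] and for bounded depth [7], among others.

The closest work is that of Pago [16], who shows that certain single-output XOR-circuits with hypercube symmetry and bounded orbit-wise degrees are insensitive to most of their inputs. We use three ideas from there:

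- describing stabilisers of index $2^{O(n)}$ by the alternating groups that they contain;
- following the sizes of the large parts along the wires;
- letting the paths in an orbit cancel.

It is also shown in [16] that a subgroup of index $2^{O(n)}$ contains an alternating group of linear degree. We need a version that is sharp in the exponent, and prove it in Lemma 5.

Our upper bounds factor a matrix through the subsets of intersections, as does the fast intersection transform of Björklund, Husfeldt, Kaski and Koivisto [3]. For Kronecker powers in bounded depth, see [1, 19].

## 2 Preliminaries

Logarithms are to base $2$. The *weight* of a binary string is its number of ones.

**Linear circuits.** A linear circuit is a directed acyclic graph without parallel wires, in which every wire $g\to g'$ has a coefficient $c_{gg'}\in\mathbb F$. For every column index $x$ there is a separate source $\mathrm{in}(x)$, which computes the variable with index $x$. Every other gate $g'$ computes the linear form
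$$f_{g'}=\sum_{g\to g'}c_{gg'}f_g.$$
For every row index $y$ there is a designated gate $\mathrm{out}(y)$. The circuit computes a matrix if $\mathrm{out}(y)$ computes row $y$, for all $y$. Fan-in and fan-out are unbounded.

**Symmetry.** Let a group $G$ act on the row and column indices. An automorphism of the circuit is a permutation $\sigma$ of the gates that preserves wires and coefficients. It *extends* $\pi\in G$ if $\sigma(\mathrm{in}(x))=\mathrm{in}(\pi x)$ and $\sigma(\mathrm{out}(y))=\mathrm{out}(\pi y)$ for all $x,y$. The circuit is *$G$-symmetric* if every $\pi\in G$ has such an extension. The extension need not be unique.

**The standard setting.** Some row of $A$ has no zero entry. Complementing all output labels swaps the two rows of $A$ and preserves symmetry. So we assume throughout that
$$A_{00}A_{01}\ne0 .$$

We prove the lower bounds in the following setting. Let $m=2h$ be even, let $Z$ be a finite set, and let $T\in\mathbb F^{Z\times Z}$ be invertible. We consider a $\mathrm{Sym}_m$-symmetric circuit of size $S$ for $A^{\otimes m}\otimes T$. The rows and columns are indexed by $\{0,1\}^m\times Z$, and $\mathrm{Sym}_m$ acts on the first component. Asymptotic notation refers to $m\to\infty$ and is uniform in $Z$ and $T$.

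We identify a linear form with its coefficient function $f:\{0,1\}^m\times Z\to\mathbb F$, and put $(\pi f)(x,z):=f(\pi^{-1}x,z)$. The *label* of a wire $g\to g'$ is the pair $(f_g,f_{g'})$. If $\sigma$ extends $\pi$, then $f_{\sigma(g)}=\pi f_g$, by induction over the circuit. This has three consequences.

- **(F1)** The set of labels is $\mathrm{Sym}_m$-invariant and has at most $S$ elements.
- **(F2)** The set of non-zero forms computed by non-input gates is $\mathrm{Sym}_m$-invariant and has at most $S$ elements.
- **(F3)** The forms computed by $\mathrm{in}(x,z)$ and $\mathrm{out}(x,z)$ both have stabiliser $\mathrm{Sym}(x^{-1}(0))\times\mathrm{Sym}(x^{-1}(1))$. For outputs, this holds because an invertible matrix has distinct rows.

**Representations.** In characteristic zero, we write $S^\lambda$ for the irreducible $\mathrm{Sym}_m$-module of shape $\lambda$. We use two classical theorems (see [10]).

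- *Young's rule.* The multiplicity of $S^\lambda$ in the permutation module on the cosets of $\mathrm{Sym}_{a_1}\times\mathrm{Sym}_{a_2}\times\cdots$ is the number of semistandard tableaux of shape $\lambda$ and content $(a_1,a_2,\dots)$.
- *Schur–Weyl duality.* Let $X,Y$ be the standard basis of $\mathbb F^2$, and let $P_L$ be the space of homogeneous polynomials of degree $L$ in $X,Y$. As a module for $\mathrm{GL}_2\times\mathrm{Sym}_m$,
$$(\mathbb F^2)^{\otimes m}\cong\bigoplus_{j\le m/2}\big(P_{m-2j}\otimes{\det}^{j}\big)\otimes S^{(m-j,j)}.$$
In the $j$-th summand, the monomial $X^{m-2j-i}Y^i$ corresponds to the strings of weight $j+i$.

## 3 Alternating partitions and orbit sizes

Let $K\le\mathrm{Sym}_m$. Join two points if some $3$-cycle in $K$ moves both of them, and call the connected components the *parts* of $K$. They are a variant of the alternating supporting partitions of [16]. The following facts are standard or immediate.

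- Every part has size one or at least three.
- For every part $C$, we have $\mathrm{Alt}(C)\le K$, because $3$-cycles with connected supports generate the alternating group.
- The group $K$ permutes its parts.
- The parts of a subgroup of $K$ refine the parts of $K$.

We denote the part sizes by $a_1\ge a_2\ge\cdots$, padded with zeros, and put $\kappa(K):=\prod_i(a_i+1)$. The parts of a linear form are the parts of its stabiliser.

**Lemma 4.** *If $K$ fixes a form $f$, then so does $\mathrm{Sym}(C)$, for every part $C$ of $K$. In particular, there are at most $\kappa(K)$ distinct vectors $f(x,\cdot)\in\mathbb F^Z$.*

*Proof.* Let $|C|\ge3$, let $\tau$ be a transposition in $C$, and let $x\in\{0,1\}^m$. Two positions of $x$ in $C$ carry the same bit, so $x$ is fixed by some transposition $\tau'$ in $C$. Since $\tau\tau'\in\mathrm{Alt}(C)$, we get $f(\tau x,\cdot)=f(\tau\tau'x,\cdot)=f(x,\cdot)$. Thus $f(x,\cdot)$ only depends on the number of ones that $x$ has in each part. ∎

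The next lemma bounds the index of $K$ by the entropy of its partition. Let
$$\varphi(t):=t\log\frac{m}{\max\{t,\,m^{3/5}\}}\qquad(0\le t\le m).$$

**Lemma 5.** *Uniformly for all $K\le\mathrm{Sym}_m$,*
$$\log\frac{[\mathrm{Sym}_m:K]}{\kappa(K)}\ \ge\ \sum_i\varphi(a_i)-o(m).$$

The proof is elementary and is given in the appendix. We mostly use the lemma in the following form.

**Corollary 6.** *Let $n_1\ge n_2\ge n_3\ge0$ be integers with sum $m$. If $a_1\le n_1$ and $a_1+a_2\le n_1+n_2$, then*
$$[\mathrm{Sym}_m:K]\ \ge\ 2^{-o(m)}\cdot\kappa(K)\cdot\frac{m!}{n_1!\,n_2!\,n_3!}.$$

*Proof.* The function $\varphi$ is concave with $\varphi(0)=0$, and $(n_1,n_2,n_3)$ majorises $(a_1,a_2,\dots)$. By Karamata's inequality [12], $\sum_i\varphi(a_i)\ge\sum_i\varphi(n_i)$. Moreover, $\varphi(t)\ge t\log(m/t)-m^{3/5}\log m$ for $t=1,\dots,m$. Finally, $\prod_{n_i>0}(m/n_i)^{n_i}$ is at least the multinomial coefficient. ∎

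## 4 Symmetric circuits for equivariant matrices

We begin with the upper bounds. A matrix $M$ with rows and columns indexed by $\{0,1\}^n$ is *equivariant* if $M(\pi y,\pi x)=M(y,x)$ for all $\pi\in\mathrm{Sym}_n$.

**Theorem 7.** *Every equivariant matrix has a $\mathrm{Sym}_n$-symmetric linear circuit of size $O(n^{3/2}N)$ in characteristic zero, and of size $O(n^3N\cdot E_p(n))$ in characteristic $p$.*

*Proof.* Let $h:=\lfloor n/2\rfloor$, and let $V_k$ be the space of functions on the $k$-subsets of $[n]$. Identify a string of weight at most $h$ with its set of ones, and every other string with its set of zeros. This splits the input into at most two blocks in $V_k$ for each $k\le h$. The output is split in the same way.

Define maps $D^{(s)}:V_k\to V_{k-s}$ and $U^{(s)}:V_{k-s}\to V_k$ by
$$(D^{(s)}u)(I)=\sum_{J\supseteq I,\ |J|=k}u(J),\qquad (U^{(s)}v)(J)=\sum_{I\subseteq J,\ |I|=k-s}v(I).$$
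The $(J',J)$-entry of $U^{(l-i)}D^{(k-i)}:V_k\to V_l$ is $\binom{|J\cap J'|}{i}$. Each block $V_k\to V_l$ of $M$ has entries that depend only on $|J\cap J'|$. The matrix $\big(\binom ti\big)_{t,i}$ is unitriangular. So over any field,
$$\text{each block }V_k\to V_l\text{ of }M\text{ is a linear combination of the maps }U^{(l-i)}D^{(k-i)},\ \ i\le\min\{k,l\}.\tag{2}$$
The circuits below consist of copies of the spaces $V_i$, with one gate for each $i$-subset. These copies are connected by the maps $D^{(s)}$, $U^{(s)}$ and scalar multiplications. Hence the circuits are symmetric.

*Characteristic zero.* Here $D^{(s)}=D^s/s!$ and $U^{(s)}=U^s/s!$, where $D=D^{(1)}$ and $U=U^{(1)}$. For each input block $u\in V_k$, compute $Du,D^2u,\dots,D^ku$. By (2), an output block in $V_l$ has the form $\sum_{i\le l}U^{l-i}w_i$, where $w_i$ is a linear combination of the vectors obtained so far in $V_i$. We evaluate this sum by Horner's rule: $v_0=w_0$ and $v_i=Uv_{i-1}+w_i$.

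For each $i$, this uses at most $4(h-i+1)$ copies of $V_i$. Every gate has fan-in $O(n)$. So the size is
$$O(n)\sum_{i\le h}(h-i+1)\binom ni=O(n\cdot\sqrt n\cdot2^n),$$
because the binomial distribution has standard deviation $\sqrt n/2$.

*Characteristic $p$.* We have $D^{(s)}D^{(t)}=\binom{s+t}sD^{(s+t)}$. Let $s=\sum_js_jp^j$ be the base-$p$ expansion of $s$. By Lucas's theorem, $D^{(s)}$ is a non-zero multiple of $\prod_j(D^{(p^j)})^{s_j}$, and likewise for $U^{(s)}$. One factor between $V_k$ and $V_{k-p^j}$, with $k\le h$, needs
$$\binom nk\binom k{p^j}\le N\cdot E_p(n)$$
wires. Compute $D^{(k-i)}u$ for all input blocks $u\in V_k$ and all $i\le k$. Then form the linear combinations in each $V_i$ that (2) requires, and apply the maps $U^{(l-i)}$. In total there are $O(n^2)$ maps with at most $n$ factors each. The linear combinations cost $O(n^2N)$ wires. ∎

## 5 The lower bound in characteristic zero

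**Theorem 8.** *In the standard setting over a field of characteristic zero, $S=\Omega(|Z|\cdot2^m m^{3/2})$.*

Let $m$ be large and put $r:=\lceil\sqrt m\rceil$. By Stirling's formula,
$$\binom mw=\Omega(2^m/\sqrt m)\qquad\text{whenever }|w-h|\le3r.\tag{3}$$

We measure the information in a set of forms by a single irreducible module. Let $\lambda:=(h+3r,\,h-3r)$. For a $\mathrm{Sym}_m$-module $W$, let $\mathrm{mult}(W)$ be the multiplicity of $S^\lambda$ in $W$. This quantity is subadditive under sums, and it does not increase when we pass to submodules or quotients. We write $\langle f\rangle$ for the module generated by a form $f$.

### 5.1 Three kinds of linear forms

For a form $f$ with part sizes $a_1\ge a_2\ge\cdots$, let $a(f):=a_1$ and $c(f):=m-a_1-a_2$. We call $f$

- *invisible* if $a(f)>h+3r$;
- *regular* if $a(f)\le h+3r$ and $c(f)\le1$;
- *irregular* if $a(f)\le h+3r$ and $c(f)\ge2$.

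These properties are constant on orbits. A regular form has $a(f)\ge h$. By (F3), no input gate computes an irregular form.

**Lemma 9.** *If $f$ is invisible, then $\mathrm{mult}\langle f\rangle=0$. For every form, $\mathrm{mult}\langle f\rangle\le\prod_{i\ge3}(a_i+1)\le2^{c(f)}$.*

*Proof.* By Lemma 4, $\langle f\rangle$ is a quotient of the permutation module on the cosets of $\prod_i\mathrm{Sym}_{a_i}$. We apply Young's rule. In a semistandard tableau, all entries $1$ are in the first row, so there is no tableau if $a_1>h+3r$. A tableau with two rows is determined by how often each entry occurs in the second row. This number is zero for the entry $1$. For the entry $2$, it is determined by the numbers for the entries $i\ge3$. ∎

Next we show that irregular forms are too expensive to carry a significant amount of information.

**Lemma 10.** *The orbit of an irregular form $f$ has size $\Omega(2^mm^{3/2})\cdot\mathrm{mult}\langle f\rangle$.*

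*Proof.* Let $K$ be the stabiliser of $f$, and let $c:=c(f)$.

Suppose first that $c>m/100$. We apply Corollary 6 with $n_1=h+3r$ and $n_1+n_2=\lfloor0.99m\rfloor$. The entropy of $(0.5,0.49,0.01)$ is greater than $1.07$. So the orbit has size at least $2^{1.05m}\kappa(K)$. By Lemma 9, $\kappa(K)\ge\mathrm{mult}\langle f\rangle$.

Now let $2\le c\le m/100$. Then $a_2=m-a_1-c>c$, so $K$ fixes or swaps its two largest parts. Therefore
$$[\mathrm{Sym}_m:K]\ \ge\ \frac12\binom m{a_1}\binom{m-a_1}c .$$
We have $h-c\le a_1\le h+3r$. In this range, consecutive binomial coefficients differ by a factor of at most $2$. So (3) gives $\binom m{a_1}=\Omega(2^{m-c}/\sqrt m)$. Since $m-a_1\ge m/3$, we also have $\binom{m-a_1}c\ge(m/3c)^c$. It follows that
$$\frac{[\mathrm{Sym}_m:K]}{2^c}=\Omega\Big(\frac{2^m}{\sqrt m}\Big)\cdot\Big(\frac m{12c}\Big)^c .$$
The last factor increases with $c$ on $[2,m/100]$, so it is at least $(m/24)^2$. Lemma 9 completes the proof. ∎

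A wire between regular forms pays a factor of $m$ for every unit by which it enlarges the largest part.

**Lemma 11.** *Let $f,f'$ be regular forms with $a(f')>h+r$ and $\delta:=a(f')-a(f)\ge1$. Then the orbit of the pair $(f,f')$ has size $\Omega(\delta\cdot2^m\sqrt m)$.*

*Proof.* Let $C$ and $C'$ be largest parts of $f$ and $f'$. The part $C'$ is unique, and there are at most two choices for $C$. So the orbit of $(f,f')$ is at least half as large as the orbit of $(C,C')$. With $a':=|C'|$ and $i:=|C\cap C'|$, the latter has size at least $\binom m{a'}\binom{a'}i$.

We have $i\ge|C|+|C'|-m>r\ge2$ and $i\le|C|=a'-\delta$. If $\delta=1$, then $\binom{a'}i\ge a'\ge h$. If $\delta\ge2$, then $\binom{a'}i\ge\binom{a'}2\ge\delta h$, because $\delta\le3r$. Now apply (3) to $\binom m{a'}$. ∎

### 5.2 The information that crosses the middle of the cube

Let $\Pi$ be the projection that keeps the coefficients $f(x,z)$ for which $x$ has weight in $[h-r,h+r]$, and sets all others to zero. It commutes with $\mathrm{Sym}_m$. Let $W_{\rm out}$ be the span of the forms computed by the gates $\mathrm{out}(y,z)$ for which $y$ has weight in $[h-3r,\,h-2r-1]$.

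**Lemma 12.** $\mathrm{mult}(\Pi W_{\rm out})\ge r\cdot|Z|$.

*Proof.* The rows of $T$ span $\mathbb F^Z$, so it suffices to treat the case $|Z|=1$. Let $B\in\mathrm{GL}_2$ map
$$X\mapsto X':=A_{00}X+A_{01}Y,\qquad Y\mapsto Y':=A_{10}X+A_{11}Y.$$
Row $y$ of $A^{\otimes m}$ is the image of the basis vector $y$ under $B^{\otimes m}$.

Put $L:=6r$. By Schur–Weyl duality, the multiplicity space of $S^\lambda$ is $P_L$. The subspace that belongs to $W_{\rm out}$ is spanned by the $r$ independent polynomials $X'^{\,L-i}Y'^{\,i}$ with $0\le i<r$. The map $\Pi$ keeps the coefficients of $X^{L-i}Y^i$ for $2r\le i\le4r$. We have to show that $\Pi$ is injective on this subspace.

Let $Q\neq0$ be an element of the subspace. It is divisible by $X'^{\,L-r+1}$. Since $A_{00}A_{01}\ne0$, the polynomial $Q(1,Y)$ has a non-zero root of multiplicity at least $L-r+1$. We use Hajós's lemma [11]: in characteristic zero, a non-zero root of a polynomial with $s\ge1$ terms has multiplicity less than $s$. (Divide by the lowest power of $Y$, differentiate, and use induction on $s$.)

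So $Q$ has at least $L-r+2$ terms, and at most $r-1$ of its $L+1$ coefficients vanish. Since $\Pi$ keeps $2r+1$ coefficients, $\Pi Q\ne0$. ∎

### 5.3 Counting the wires

*Proof of Theorem 8.* Let $I$ be the sum of $\mathrm{mult}\langle f\rangle$ over one representative $f$ from each orbit of irregular forms in the circuit. By (F2) and Lemma 10,
$$I=O\big(S/(2^mm^{3/2})\big).\tag{4}$$

Fix a threshold $\theta\in\{h+r+1,\dots,h+2r\}$. Call a gate *high* if its form $f$ is regular and $a(f)\ge\theta$. Let $W_\theta$ be the span of all forms $f_g$ such that $g$ is not high but has a wire to a high gate. By (F1), $W_\theta$ is a $\mathrm{Sym}_m$-module.

We claim that $\Pi f_g\in\Pi W_\theta$ for every high gate $g$. If $g=\mathrm{in}(x,z)$, then by (F3) the weight of $x$ differs from $h$ by more than $r$, so $\Pi f_g=0$. Otherwise, every predecessor of $g$ is high or has its form in $W_\theta$. So the claim follows by induction.

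By (F3), all output gates in the definition of $W_{\rm out}$ are high. Hence $\Pi W_{\rm out}\subseteq\Pi W_\theta$, and Lemma 12 yields
$$\mathrm{mult}(W_\theta)\ge r|Z|.$$

Let $k_\theta$ be the number of orbits of labels $(f,f')$ in which both forms are regular and $a(f)<\theta\le a(f')$. Each generator of $W_\theta$ is invisible, or irregular, or the first entry of such a label. By Lemma 9, the invisible forms contribute nothing to $\mathrm{mult}(W_\theta)$, and each orbit of regular forms contributes at most $2$. Therefore
$$r|Z|\le I+2k_\theta.\tag{5}$$

An orbit of labels with $a(f')-a(f)=\delta$ is counted for at most $\delta$ thresholds. If it is counted at all, then it has size $\Omega(\delta\,2^m\sqrt m)$ by Lemma 11. So (F1) gives
$$\sum_\theta k_\theta=O\big(S/(2^m\sqrt m)\big).$$
We sum (5) over the $r$ thresholds and use (4):
$$m|Z|\ \le\ r^2|Z|\ \le\ rI+2\sum_\theta k_\theta\ =\ O\Big(\frac{S}{2^m\sqrt m}\Big).\qquad∎$$

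*Proof of Theorem 1.* The upper bound is Theorem 7. For the lower bound, apply Theorem 8 with $m=2\lfloor n/2\rfloor$ and $T=A^{\otimes(n-m)}$. ∎

## 6 The lower bound in positive characteristic

**Theorem 13.** *In the standard setting over a field of characteristic $p$, let $q\le h$ be a power of $p$. Then*
$$S\ \ge\ |Z|\cdot2^{m-o(m)}\binom hq.$$

Let $t:=h-q$. We divide the $m$ coordinates into two *blocks* $B_1,B_2$ of size $q$, and $t$ *pairs*. Let $P\le\mathrm{Sym}_m$ be the $p$-group generated by a $q$-cycle on $B_1$ and a $q$-cycle on $B_2$.

For $s\in\{0,1\}^t$, let $x_s$ be the string that is $1$ on $B_1$ and $0$ on $B_2$, and that reads $(s_k,1-s_k)$ on the $k$-th pair. We test forms with the linear map
$$\Phi(f):=\sum_{s\in\{0,1\}^t}(-1)^{s_1+\dots+s_t}f(x_s,\cdot)\ \in\ \mathbb F^Z.$$
Every $x_s$ is fixed by $P$. Hence $\Phi(\pi f)=\Phi(f)$ for all $\pi\in P$.

### 6.1 Cancellation along orbits

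Consider the finite group of all $(\pi,\sigma)$ such that $\pi\in P$ and $\sigma$ is an automorphism extending $\pi$. It maps onto $P$, and so does each of its Sylow $p$-subgroups. Choose one such subgroup $\widehat P$, and call a gate *fixed* if $\widehat P$ fixes it. The form of a fixed gate is $P$-invariant.

**Lemma 14.** *For every fixed non-input gate $g'$,*
$$\Phi(f_{g'})=\sum_{g\to g',\ g\text{ fixed}}c_{gg'}\,\Phi(f_g).$$

*Proof.* The group $\widehat P$ permutes the predecessors of $g'$, and $c_{gg'}\Phi(f_g)$ is constant on each of its orbits. An orbit with more than one element has size divisible by $p$, so it contributes zero. ∎

Call a fixed gate *merged* if some part of its form meets both blocks. Such a part contains $B_1\cup B_2$. Indeed, the cycle on one block permutes the parts, and it fixes the points of this part in the other block. So it maps the part to itself.

Call a fixed gate *balanced* if no part of its form contains a pair. If a gate $g$ is not balanced, then by Lemma 4, its form is invariant under swapping the two points of some pair. The terms of $\Phi(f_g)$ then cancel, so $\Phi(f_g)=0$.

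A wire $g\to g'$ is *critical* if both gates are fixed and balanced, $g'$ is merged, and $g$ is not merged.

**Lemma 15.** *The vectors $\Phi(f_g)$, taken over all critical wires $g\to g'$, span $\mathbb F^Z$.*

*Proof.* Let $W$ be their span. We show by induction that $\Phi(f_{g'})\in W$ for every merged gate $g'$.

If $g'$ is not balanced, then $\Phi(f_{g'})=0$. If $g'=\mathrm{in}(x,z)$, then $x$ is constant on $B_1\cup B_2$ by (F3). So $x$ is none of the strings $x_s$, and again $\Phi(f_{g'})=0$.

In the remaining case we apply Lemma 14. Let $g$ be a fixed predecessor of $g'$. If $g$ is merged, then $\Phi(f_g)\in W$ by induction. If $g$ is not balanced, then $\Phi(f_g)=0$. Otherwise, $g\to g'$ is critical. This completes the induction.

Now let $y$ be the string that is $0$ on both blocks and reads $(0,1)$ on every pair. For each $z\in Z$, the gate $\mathrm{out}(y,z)$ is fixed, and it is merged by (F3). The sum that defines $\Phi$ factors over the blocks and the pairs, so
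$$\Phi(f_{\mathrm{out}(y,z)})=(A_{00}A_{01})^q\cdot(\det A)^t\cdot T(z,\cdot).$$
The scalar factor is non-zero, and the rows of $T$ span $\mathbb F^Z$. ∎

### 6.2 Critical wires have large orbits

**Lemma 16.** *Let $K$ be the stabiliser of the label of a critical wire. Then*
$$[\mathrm{Sym}_m:K]\ \ge\ \kappa(K)\cdot2^{m-o(m)}\binom hq.$$

*Proof.* Let the wire be $g\to g'$. The parts of $K$ refine the parts of $f_g$ and those of $f_{g'}$.

Every part of $f_g$ meets at most one block and contains at most one point of each pair. So every part of $K$ has size at most $q+t=h$.

Let $C$ be the part of $f_{g'}$ that contains both blocks. Since $g'$ is balanced, $|C|\le2q+t=h+q$, and all other parts of $f_{g'}$ have size at most $t$. Now take two distinct parts of $K$. If both lie in $C$, then together they have at most $h+q$ points. Otherwise, they have at most $h+t$ points.

Thus Corollary 6 applies with $(n_1,n_2,n_3)=(h,\max\{q,t\},\min\{q,t\})$. The multinomial coefficient is $\binom mh\binom hq$. ∎

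*Proof of Theorem 13.* Consider an orbit of labels that contains the label $(f,f')$ of a critical wire, and let $K$ be the stabiliser of this label. For every $\pi\in\mathrm{Sym}_m$, the vector $\Phi(\pi f)$ is a linear combination of the vectors $f(x,\cdot)$. By Lemma 4, these span a space of dimension at most $\kappa(K)$.

So by Lemma 15, the numbers $\kappa(K)$, summed over all such orbits, add up to at least $|Z|$. By Lemma 16, these orbits together contain at least $|Z|\cdot2^{m-o(m)}\binom hq$ labels. The theorem follows from (F1). ∎

*Proof of Theorem 2.* The upper bound is Theorem 7. For the lower bound, apply Theorem 13 with $m=2\lfloor n/2\rfloor$, $T=A^{\otimes(n-m)}$, and the power $q$ that attains $E_p(n)$. ∎

## 7 Smaller groups and multiplication gates

The arbitrary factor $T$ in the standard setting lets us handle circuits in which only some of the coordinates are treated symmetrically.

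*Proof of Theorem 3.* For Part 1, let $\mathrm{Alt}(M)\le G$ with $|M|=m$. Choose two points $u,v\in M$, and a subset $M'\subseteq M\setminus\{u,v\}$ of even size $m'\ge m-3$. Delete all input gates whose index has a $1$ at $u$ or $v$. Keep only the outputs whose index is $0$ at both $u$ and $v$. The resulting circuit computes $A^{\otimes m'}\otimes T$, where $T=A_{00}^2\,A^{\otimes(n-m'-2)}$ is invertible.

For each $\pi\in\mathrm{Sym}(M')$, either $\pi$ or $\pi\cdot(u\,v)$ lies in $\mathrm{Alt}(M)$. This permutation preserves the set of deleted inputs and acts on the remaining indices like $\pi$. So the new circuit is $\mathrm{Sym}(M')$-symmetric, and we are in the standard setting with $|Z|\cdot2^{m'}=N/4$. In characteristic zero, we apply Theorem 8. In characteristic $p$, we apply Theorem 13 and (1).

For Parts 2 and 3, let $a$ be the size of the largest part of $G$. Lemma 5 gives
$$\log[\mathrm{Sym}_n:G]\ \ge\ n\log\frac n{\max\{a,n^{3/5}\}}-o(n).$$
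If the index is at most $N^k$, then $a\ge(2^{-k}-o(1))\,n$. If it is at most $n^{\varepsilon n}$ with $\varepsilon<1/3$, then $a\ge(1-o(1))\,n^{1-\varepsilon}$, and hence $a^{3/2}=\omega(n)$. In both cases, we apply Part 1 with $m=a$. ∎

Multiplication gates do not help either.

**Corollary 17.** *The lower bounds of Theorems 1–3 also hold for the number of wires of symmetric arithmetic circuits with constants and unbounded fan-in $+$ and $\times$ gates. They hold in this model for subset convolution, $(u*v)(J)=\sum_{I\subseteq J}u(I)\,v(J\setminus I)$, as well.*

*Proof.* Replace the polynomial at each gate by its homogeneous part of degree one. A product gate then becomes a linear combination of its predecessors. The coefficient of each factor is the product of the constant terms of the other factors. Automorphisms preserve constant terms, so we obtain a symmetric linear circuit without adding wires. For subset convolution, first set all variables $v(I)$ to $1$. This preserves symmetry and leaves the zeta transform. ∎

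## 8 Conclusion and future research

We have determined the symmetric circuit complexity of the Kronecker powers of all $2\times2$ matrices. The result is exact up to a constant factor in characteristic zero, and up to a factor $N^{o(1)}$ in positive characteristic. To this accuracy, the Walsh–Hadamard transform (in characteristic other than two) and the zeta transform are the hardest equivariant linear maps on the hypercube.

Three questions remain. The first concerns larger base matrices. For these, the partitions of the input gates have more than two large parts, and the thresholds of Section 5 would have to be replaced by hyperplanes.

The second concerns groups without large alternating subgroups, such as the cyclic group that rotates the coordinates. Our method says nothing about them. In characteristic zero, any circuit can be made symmetric under this group at the cost of a factor $O(n)$, by averaging. A lower bound of $\omega(N\log N)$ for this group would therefore give a superlinear bound for unrestricted circuits.

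Finally, for Theorem 2 we do not know whether the factor $N^{o(1)}$ can be replaced by a power of $\log N$.

## Appendix: Proof of Lemma 5

A *base* of a permutation group is a set of points whose pointwise stabiliser is trivial (see [17]). We start with Bochert's argument [5]. It is usually presented for primitive groups [8, 18], but the step we need does not use primitivity.

**Lemma 18.** *If $H\le\mathrm{Sym}(\Omega)$ contains no $3$-cycle, then $|H|\le|\Omega|^{|\Omega|/2}$.*

*Proof.* An element of $H$ is determined by its values on a base. So it suffices to show that a base $\Delta$ of minimum size has at most $|\Omega|/2$ points.

Suppose that it has more. Then $\Omega\setminus\Delta$ is not a base, so some $\pi\in H\setminus\{1\}$ moves only points of $\Delta$. Let $\alpha$ be one of the moved points. The set $\Delta\setminus\{\alpha\}$ is not a base either, so it is fixed pointwise by some $\rho\in H\setminus\{1\}$. Since $\Delta$ is a base, $\rho$ moves $\alpha$. Thus $\alpha$ is the only point moved by both $\pi$ and $\rho$. Their commutator is then a $3$-cycle, which is a contradiction. ∎

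*Proof of Lemma 5.* Call a part *large* if it has more than $m^{1/4}$ points, and *small* otherwise. There are at most $m^{3/4}$ large parts. Let $u$ be the number of points in small parts, and let $u_1\le u$ be the number of singleton parts.

Let $K_0$ be the subgroup of $K$ that fixes all points outside the singleton parts. It contains no $3$-cycle, so $|K_0|\le m^{u_1/2}$ by Lemma 18.

The index $[K:K_0]$ is the number of permutations that $K$ induces on the other points. Such a permutation maps each part of size $s$ bijectively to a part of the same size. There are at most $m\cdot s!$ ways to do this. For a small part with $s\ge3$, we have $m\cdot s!\le m^{s/3}m^{s/4}=m^{7s/12}$. Hence
$$|K|\ \le\ m^{7u/12}\prod_{a_i\text{ large}}m\cdot a_i!\,.$$

We use $s!\le3s\,(s/e)^s$ for the large parts, and $s+1\le2^s$ for the small parts. A factor that is polynomial in $m$ for each large part contributes only $2^{o(m)}$ in total. Therefore
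$$|K|\cdot\kappa(K)\ \le\ 2^{o(m)}\,(2m^{7/12})^u\prod_{a_i\text{ large}}(a_i/e)^{a_i}.$$
Together with $m!\ge(m/e)^m$, this gives
$$\frac{[\mathrm{Sym}_m:K]}{\kappa(K)}\ \ge\ 2^{-o(m)}\Big(\frac{m^{5/12}}{2e}\Big)^u\prod_{a_i\text{ large}}\Big(\frac m{a_i}\Big)^{a_i}.$$

For large $m$, we have $m^{5/12}/(2e)\ge m^{2/5}$. So every small part contributes a factor of at least $m^{2a_i/5}=2^{\varphi(a_i)}$. Every large part contributes $(m/a_i)^{a_i}\ge2^{\varphi(a_i)}$. ∎
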